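\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{braket,bm}

\begin{document}

\title{Limits of Entanglement Generation by Communication using Arbitrary Probe Light with Photon Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon loss limits the use of a light pulse as an entangling bus for fault-tolerant quantum computation. Matsuoka, Tomita, and Okamoto [arXiv:1412.7921] reported that phase-squeezed light gives an error probability of 1\% at 99.3\% transmittance, or at 87\% with a seven-qubit code. In this paper, we optimize the same lossy bus over all states of light in the limit of small phase shift. For one pulse and two unencoded atoms, we find the minimum error probability in closed form. It is exact for protocols with phase errors only, and exact to leading order for all protocols. It is quadratic in the loss and is approached by two-mode squeezed light. At success probability 1/2, an error of 1\% is attainable at 71.2\% transmittance with no encoding of the atoms, and is unattainable at 70.2\%. For homodyne measurement with ideal local registers, we show that there is a sharp threshold for fault tolerance with bounded overhead. For equally divided losses it lies at transmittance 1/9. With seven atoms per node and repeated pulses, 30\% transmittance suffices.
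\end{abstract}

\maketitle

\section{Introduction}

A quantum computer made of separately addressed atoms needs an entangling operation that works at a distance. In entanglement generation by communication, also called the qubus scheme \cite{Spiller,vanLoock,Ladd}, a probe pulse acquires a small conditional phase from each of two atoms and is then measured. A brighter pulse makes the phase easier to read, but it also gives more information to the environment when photons are lost. The resulting error must be compared with the requirements of fault tolerance.

Matsuoka, Tomita, and Okamoto (MTO) proposed phase-squeezed probes for this purpose \cite{MTO13} and then included loss \cite{MTO}. Their model has a transmittance $\eta_1$ between the atoms and a transmittance $\eta_2$ after the second atom. They took $\eta_1=\eta_2$ and success probability 1/2, and used two benchmarks for the error: $10^{-2}$ for Knill's method \cite{Knill} and $4\times10^{-4}$ for the Fujii--Tokunaga method \cite{FT}. For the first benchmark they obtained a required total transmittance $\eta=\eta_1\eta_2$ of 0.993 without a code and 0.87 with a seven-qubit code.

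The best possible performance is known for coherent probes. Azuma \textit{et al.} \cite{Azuma09,Azuma10,Azuma22} showed that, for $\eta_1\ge1/2$ and an ideal receiver, the least error of a pair with only one type of error is
\begin{equation}
\tfrac12\left[1-(1-P)^{(1-\eta_1)/\eta_1}\right]
\label{coh}
\end{equation}
at success probability $P$. Praxmeyer and van Loock \cite{PvL} showed that a Gaussian scheme with squeezing can beat the coherent-state benchmark. Loss-tolerant schemes based on cat states have also been proposed, using strong conditional operations \cite{Roy,SM}. For coherent light and homodyne measurement, the dependence of the entanglement on both losses has been studied by simulation \cite{Motzoi}. To our knowledge, neither the optimum over all probe states nor the loss threshold of homodyne measurement has been determined.

In this paper, we address both problems for a small phase shift $\theta$. First, we show that the limit for a single pulse is
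\begin{equation}
E_*(R)=\frac{1-(1-P)^{1/R}}{2},\quad
R=\frac{\eta_2}{(1-\eta_1)(1-\eta_2)}.
\label{main}
\end{equation}
For $R\ge1$, this is the exact infimum of the error when the accepted pairs have phase errors only. Allowing other errors can lower it by at most $O(R^{-2})$. Whereas Eq.~(\ref{coh}) is linear in the loss, Eq.~(\ref{main}) is governed by the product of the two losses. Second, we keep the homodyne measurement and allow ideal operations on a register at each node, as an ideal error correcting code requires. We show that the threshold for obtaining good pairs from a bounded number of pulses is
\begin{equation}
\eta_1=\eta_{\rm c}\equiv\frac{1-\eta_2}{1+3\eta_2}.
\label{thr}
\end{equation}
For $\eta_1=\eta_2$ this is $\eta=1/9$. The impossibility proofs cover non-Gaussian and entangled probes of unlimited energy.

Section II describes the model. Section III derives Eq.~(\ref{main}), and Sec.~IV derives Eq.~(\ref{thr}) and gives a protocol with seven atoms per node. Section V contains a summary and open issues.

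\section{Entanglement Generation by Arbitrary Probe Light}

Atoms A and B have basis states labeled by $a,b\in\{0,1\}$, and each starts in $(\ket0+\ket1)/\sqrt2$. The probe undergoes the rotation $e^{i\theta a\hat n}$, a beam splitter of transmittance $\eta_1$, the rotation $e^{i\theta b\hat n}$, and a beam splitter of transmittance $\eta_2$. Here $\hat n$ is the photon number, $0<\eta_1,\eta_2<1$, and the unused input ports are in vacuum. As in Ref.~\cite{MTO}, these beam splitters are the only imperfections.

In a \emph{single-pulse protocol}, the probe may have any number of modes and may be entangled with an idler. After one passage, the probe and idler are measured in any way. The outcome is accepted with probability $P$, where $0<P<1$, and outcome-dependent one-qubit unitaries are applied. The error probability is $E=1-F$, where $F$ is the mean fidelity of the accepted pairs with a Bell state. Thus $E$ includes both wrong identification of the parity and phase flips. We call the protocol \emph{parity resolving} if every accepted state has a definite value of $a\oplus b$ before the final unitaries.

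We first reduce the two losses to one. Let $q_1=1-\eta_1$ and $q_2=\eta_1(1-\eta_2)$ be the probabilities that a photon is lost before and after B, so that $q_1+q_2=1-\eta$. The creation operator of a probe mode leaving A is mapped to
\begin{gather}
\sqrt\eta\,e^{i\theta b}\hat c^\dagger+\sqrt{1-\eta}\,\hat l_b^\dagger,\nonumber\\
\hat l_b^\dagger=\frac{\sqrt{q_1}\,\hat e_1^\dagger+\sqrt{q_2}\,e^{i\theta b}\hat e_2^\dagger}{\sqrt{1-\eta}},
\end{gather}
where $\hat c$ is the output mode and $\hat e_1,\hat e_2$ are the reflected modes. Fock states of $\hat l_0$ and $\hat l_1$ with $k'$ and $k$ photons have the overlap $\delta_{kk'}\zeta^k$, where $\zeta=(q_1+q_2e^{i\theta})/(1-\eta)$. Tracing out the reflected modes therefore gives the channel
\begin{equation}
\rho\mapsto\sum_{\bm k}\mathcal D_K\!\left(e^{i\theta b\hat n}\hat L_{\bm k}\,\rho\,\hat L_{\bm k}^\dagger e^{-i\theta b\hat n}\right).
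\label{channel}
\end{equation}
Here $\bm k$ lists the numbers of photons lost from the modes, and $K$ is their sum. The operator $\hat L_{\bm k}$ is a product of the usual loss operators,
\begin{equation}
\hat L_k\ket n=\sqrt{\tbinom nk\eta^{n-k}(1-\eta)^k}\,\ket{n-k}.
\end{equation}
The map $\mathcal D_K$ acts only on B and multiplies $\ket1\bra0$ by $\zeta^K$. It consists of a phase rotation and a phase flip with probability $(1-\mu^K)/2$, where
\begin{equation}
\mu=|\zeta|=\sqrt{1-\frac{4q_1q_2}{(1-\eta)^2}\sin^2\frac\theta2}.
\label{mu}
\end{equation}

If the receiver learns $K$, the rotation can be undone. The remaining noise arises because it is unknown on which side of B each photon was lost. It vanishes if either loss vanishes, which explains the product in Eq.~(\ref{main}).

\section{Minimum Error Probability with Loss}

\subsection{Lower bound for arbitrary probes}

Assume $0<\theta<\pi/2$ and $\eta\sin\theta\le1-\eta$, and define
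\begin{align}
\nu&=\eta\cos\theta+\sqrt{(1-\eta)^2-\eta^2\sin^2\theta},\nonumber\\
\sigma&=\eta+(1-\eta)\mu,\qquad R_\theta=\frac{\ln\nu}{\ln\sigma}.
\end{align}
Both $\nu$ and $\sigma$ lie in $(0,1)$. Up to $O(\theta^4)$, we have $1-\nu=\eta\theta^2/[2(1-\eta)]$ and $1-\sigma=q_1q_2\theta^2/[2(1-\eta)]$. Hence $R_\theta\to\eta/(q_1q_2)=R$ as $\theta\to0$.

We show that, for every $R'\ge\max\{1,R_\theta\}$, every single-pulse protocol satisfies
\begin{gather}
E\ge E_*(R')-\frac{\theta}{4P}-\frac{\Gamma^2}{4R'^2},\label{lower}\\
\Gamma=\ln\frac1{1-P}+\frac P{1-P}.\nonumber
\end{gather}
For parity-resolving protocols the last term of Eq.~(\ref{lower}) is absent. Following Ref.~\cite{Azuma10}, we postpone the phase flip and examine the reduced state of one atom. The probe, A, and the idler may be in any joint state $\ket\chi$ before the first beam splitter. The bound therefore also covers operations on A during the pulse and displacements of the probe between the cavities.

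We give $\bm k$ to the receiver and refine the measurement until each outcome $(\bm k,j)$ leaves the atoms in a pure state before $\mathcal D_K$ acts. With the same acceptance rule, this cannot reduce the attainable fidelity, and it preserves definite parity. Let $p_{\bm kj}$ be the probability of the outcome, and let $u_{\bm kj}=2|\bra1\rho_{\rm B}\ket0|$ for this pure state. Definite parity implies $u_{\bm kj}=0$.

We first bound the fidelity of one outcome. Put $\lambda=\mu^K$, and rotate B about its $z$ axis so that its Bloch vector is $\bm r=(u,0,v)$. By the Schmidt decomposition, the Pauli correlation matrix $\mathsf T$ of the pure state satisfies $\mathsf T^{\top}\mathsf T=C^2I+\bm r\bm r^{\top}$, where $C^2=1-|\bm r|^2$. The phase flip replaces $\mathsf T$ by $\mathsf T'=\mathsf T\,{\rm diag}(\lambda,\lambda,1)$. The $yy$ entry of $\mathsf T'^{\top}\mathsf T'$ is $\lambda^2C^2$. Its $xz$ block has determinant $\lambda^2C^2$ and trace $\lambda^2(1-v^2)+1-u^2$. Since $C\le\sqrt{1-u^2}$,
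\begin{align}
\|\mathsf T'\|_1&=\lambda C+\sqrt{\lambda^2(1-v^2)+1-u^2+2\lambda C}\nonumber\\
&\le\lambda+(1+\lambda)\sqrt{1-u^2}.
\end{align}
A maximally entangled state has zero Bloch vectors and an orthogonal correlation matrix. The fidelity is thus at most $(1+\|\mathsf T'\|_1)/4$, which gives
\begin{equation}
2F_{\bm kj}-1\le\lambda-\tfrac14(1+\lambda)u^2.
\label{one}
\end{equation}

Let $H(p)=p(1-p)^{1/R'}$, which is concave on $[0,1]$ because $R'\ge1$. Let $h=H'(P)$, so that $0\le1-h\le\Gamma/R'$. Writing $(y)_+=\max\{y,0\}$, we obtain from Eq.~(\ref{one})
\begin{equation}
2F_{\bm kj}-1-h\le(1-u_{\bm kj})(\mu^K-h)_++\epsilon,
\label{two}
\end{equation}
where $\epsilon=0$ for parity-resolving protocols and $\epsilon=\Gamma^2/(2R'^2)$ in general. To check the general case, we may assume $\Gamma\le2R'$, since Eq.~(\ref{lower}) is otherwise trivial. Then $h\ge-1$, and
\begin{equation*}
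u(\lambda-h)_+-\frac{1+\lambda}4u^2\le\frac{(\lambda-h)_+^2}{1+\lambda}\le\frac{(1-h)^2}2.
\end{equation*}

Next, we sum over outcomes. The measurement does not change the average state of B, so the triangle inequality gives
\begin{align}
\sum_jp_{\bm kj}(1-u_{\bm kj})\le{}&\bra\chi\hat L_{\bm k}^\dagger\hat L_{\bm k}\ket\chi\nonumber\\
&-{\rm Re}\,e^{-i\varphi K}\bra\chi\hat L_{\bm k}^\dagger e^{i\theta\hat n}\hat L_{\bm k}\ket\chi
\label{three}
\end{align}
for any real $\varphi$. The terms on the left are nonnegative, so this remains true when only accepted outcomes are included. The free phase per lost photon is a device from lossy phase estimation \cite{Escher}. We choose $\varphi\in(0,\pi/2]$ with $(1-\eta)\sin\varphi=\eta\sin\theta$.

The operators in Eq.~(\ref{three}) are diagonal in the photon numbers. Let $\pi_n$ be the distribution of the total probe photon number in $\ket\chi$, and let $\langle\cdot\rangle_n$ denote the average over $K$ distributed binomially with parameters $n$ and $1-\eta$. Equations (\ref{two}) and (\ref{three}) yield
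\begin{equation}
P(2F-1-h-\epsilon)\le\sum_n\pi_n\left\langle Y\,(\mu^K-h)_+\right\rangle_n,
\label{four}
\end{equation}
where $Y=1-\cos[\theta(n-K)-\varphi K]$. Our choice of $\varphi$ makes $\eta e^{i\theta}+(1-\eta)e^{-i\varphi}=\nu$. Hence $\langle Y\rangle_n=1-\nu^n$, while $\langle\mu^K\rangle_n=\sigma^n$.

It remains to show that selecting outcomes with few lost photons gives little advantage. With $\sigma_2=\eta+(1-\eta)\mu^2$, the variance of $\mu^K$ is
\begin{align}
\sigma_2^n-\sigma^{2n}&\le n\sigma_2^{n-1}(\sigma_2-\sigma^2)\le\frac{\sigma_2-\sigma^2}{1-\sigma_2}\nonumber\\
&=\eta\,\frac{1-\mu}{1+\mu}\le1-\mu^2\le\frac{\theta^2}4,
\end{align}
uniformly in $n$. Therefore $2\langle(\mu^K-\sigma^n)_+\rangle_n=\langle|\mu^K-\sigma^n|\rangle_n\le\theta/2$. Using $0\le Y\le2$, we find
\begin{equation}
\left\langle Y\,(\mu^K-h)_+\right\rangle_n\le(1-\nu^n)(\sigma^n-h)_++\frac\theta2.
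\end{equation}
Put $p=1-\nu^n$, so that $\sigma^n\le(1-p)^{1/R'}$. The first term on the right is at most $(H(p)-hp)_+$. By concavity and $H(0)=0$, this is at most $H(P)-hP$. Substitution into Eq.~(\ref{four}) gives
\begin{equation}
2F-1\le(1-P)^{1/R'}+\frac{\theta}{2P}+\epsilon,
\end{equation}
which proves Eq.~(\ref{lower}).

\subsection{Attaining the bound with two-mode squeezed light}

We combine three known ingredients: an idler that records the input photon number \cite{Nair}, an SU(1,1) interferometer \cite{Yurke}, and a parity measurement in which each parity has its own detector signal \cite{Azuma09,RNPM}.

The pulse consists of $2M$ time bins. Each bin and its idler mode are in a two-mode squeezed vacuum with mean probe photon number $N=\sinh^2r$,
\begin{equation}
\sum_n\sqrt{\frac{N^n}{(N+1)^{n+1}}}\,\ket{n,n}.
\end{equation}
For now, the idlers reach the receiver without loss. Atom A is flipped after the first $M$ bins and flipped back at the end. It thus imprints the phase $\theta a'$, with $a'=a$ in the first half and $a'=1-a$ in the second. The receiver applies $e^{-i\theta\hat n}$ to every bin.

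Let $L=(1-\eta)N$ and $\tau^2=\eta N/(N+1)$. In the term of Eq.~(\ref{channel}) in which a bin loses $k$ photons, that bin and its idler are left in the state $\sqrt{w_k}\,e^{i\theta a'k}\ket{\psi_k(\phi)}$. Here $w_k=L^k/(1+L)^{k+1}$, $\phi=(a'+b-1)\theta$, and
\begin{align}
\ket{\psi_k(\phi)}={}&(1-\tau^2)^{(k+1)/2}\nonumber\\
&\times\sum_m\sqrt{\tbinom{m+k}{k}}\,(\tau e^{i\phi})^m\ket{m,m+k}.
\end{align}
This state equals $e^{i\phi\hat n}\hat S\ket{0,k}$, where $\hat S$ is the two-mode squeezer with parameter ${\rm artanh}\,\tau$ and real Fock matrix elements. The receiver applies $\hat S^\dagger$ and counts the photons in both outputs. The counts have the form $(j,j+k)$, so they reveal $k$. We call $j>0$ a click, and we accept if at least one bin clicks.

The amplitude $A_{jk}(\phi)=\bra{j,j+k}\hat S^\dagger\ket{\psi_k(\phi)}$ satisfies
\begin{gather}
A_{jk}(0)=\delta_{j0},\qquad A_{jk}(-\phi)=A_{jk}(\phi)^*,\nonumber\\
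A_{0k}(\phi)=g(\phi)^{k+1},\qquad g(\phi)=\frac{1-\tau^2}{1-\tau^2e^{i\phi}}.
\label{amp}
\end{gather}
For $\ket{00}$ and $\ket{11}$, the phase $\phi$ is $\mp\theta$ in the first half and zero in the second. For $\ket{01}$ and $\ket{10}$, it is zero in the first half and $\pm\theta$ in the second. A click therefore identifies the parity without error. By Eq.~(\ref{amp}), the two states of that parity have amplitudes of equal modulus. Their relative phase, including the rotation in $\mathcal D_K$, is known from the counts and is corrected. For any atomic input, an accepted run is thus an exact parity projection followed by a phase flip of B with probability $(1-\mu^K)/2$.

To average over the counts, we use the geometric sums
\begin{align}
\sum_kw_ks^k&=\frac1{1+L(1-s)},\nonumber\\
\sum_kw_k|g(\theta)|^{2(k+1)}s^k&=\frac1{1+f+L(1-s)},
\end{align}
where $f=4\eta N(N+1)\sin^2(\theta/2)/(1+L)$. The first sum includes all outcomes of a bin. The second includes only the outcomes with no click in a bin with $\phi=\pm\theta$. Setting $s=1$ and $s=\mu$, and writing $d=L(1-\mu)$, we obtain
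\begin{align}
P&=1-(1+f)^{-M},\nonumber\\
1-2E&=\frac{(1+d)^{-M}-(1+f+d)^{-M}}{P\,(1+d)^M}.
\label{exact}
\end{align}
These expressions hold for every $\theta$ and $N$.

Now let $\theta\to0$, and choose $M$ so that the success probability tends to the desired value. Then $E\to E_*(R_N)$, with
\begin{equation}
R_N=\lim_{\theta\to0}\frac f{2d}=R\,\frac{(1-\eta)(N+1)}{1+(1-\eta)N}.
\end{equation}
Since $R_N\to R$ as $N\to\infty$, this parity-resolving protocol meets the lower bound. This establishes Eq.~(\ref{main}).

Table \ref{tab} compares the required transmittances for $P=1/2$ and $\eta_1=\eta_2$. For example, $\eta=0.712$ gives $R>34.5$ and $E_*(R)<10^{-2}$. For $\eta\le0.702$ we have $R<32$, and Eq.~(\ref{lower}) with $R'=32$ gives $E>10^{-2}$ for all protocols when $\theta$ is sufficiently small.

\begin{table}[t]
\caption{\label{tab}Total transmittance for two target errors, with $P=1/2$ and $\eta_1=\eta_2$. The first two rows are as reported in Ref.~\cite{MTO}. The third row ignores the effect of the second loss, which favors that scheme. The last two rows are for $\theta\to0$, unlimited squeezing, and unencoded atoms.}
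\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme & $10^{-2}$ & $4\times10^{-4}$\\ \hline
MTO, no code & 0.993 & $>0.999$\\
MTO, seven-qubit code & 0.87 & 0.954\\
Coherent light, Eq.~(\ref{coh}) & 0.944 & 0.998\\
Attainable, Eq.~(\ref{main}) & 0.712 & 0.935\\
Unattainable, Eq.~(\ref{lower}) & 0.702 & 0.934
\end{tabular}
\end{ruledtabular}
\end{table}

Much of the gain remains at the values $\theta=0.01$, $r\le1.5$, and $\bar n\le10^4$ taken as typical in Ref.~\cite{MTO}. For $\eta=0.77$ and $N=4.5$, we have $f=9.365\times10^{-4}$ and $d=1.288\times10^{-5}$. With $M=741$, Eq.~(\ref{exact}) gives $P>1/2$ and $E=9.5\times10^{-3}$. The mean photon number of the probe is $\bar n=2MN=6669$.

\subsection{Removing the lossless idler path}

For $\eta>1/2$, the value $E_*(R)$ can be approached even if all the light passes through both cavities and both beam splitters. We show this by compressing the idler and sending it in a code.

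Fix $N$, and replace each half of the pulse by a single mode in the state $\sum_n\sqrt{\pi_n}\ket{n,n}$, where
\begin{equation}
\pi_n=\binom{n+M-1}{n}\frac{N^n}{(N+1)^{n+M}}
\end{equation}
is the distribution of the total photon number of $M$ bins. The number $K$ of photons lost from this half has the same distribution as before. Given $K$, the transmitted number $m$ has the distribution $\binom{m+K+M-1}{m}(1-\tau^2)^{K+M}\tau^{2m}$. The states with phases $0$ and $\phi$ therefore have the overlap $g(\phi)^{K+M}$, also as before.

The receiver measures the photon number difference $K$. In that sector, it then measures in a real orthonormal basis whose first vector is the state with $\phi=0$, and it counts any other result as a click. The derivation of Eq.~(\ref{exact}) used only this overlap and the reality of the basis, so that equation is unchanged.

The mean of $\pi_n$ is $MN=O(\theta^{-2})$. By Markov's inequality, truncation at $n\le\theta^{-3}$ changes the state by $o(1)$ as $\theta\to0$. The two idlers then fit into $\ell=O(\log(1/\theta))$ qubits.

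A photon in two time bins undergoes an erasure channel with erasure probability $1-\eta$, whose quantum capacity is $2\eta-1>0$ \cite{BDS}. Hence $O(\ell)$ such photons, added to the pulse, carry the idlers with error $o(1)$ if their interaction with the atoms is neglected. That interaction differs from the identity by $O(\theta\ell)=o(1)$ in norm. Thus $P$ and $E$ have the same limits as in Sec.~III\,B. In particular, the last two rows of Table \ref{tab} need no lossless optical path.

\section{Loss Threshold of Homodyne Measurement with Error Correction}

We now return to the homodyne receiver of Ref.~\cite{MTO}. Each node has a register with ideal local operations, and the nodes may exchange classical messages. They may use many single-mode pulses adaptively. The source, with any idlers, belongs to node A and is arbitrary. Each pulse undergoes the loss $\eta_1$, the interaction with B, the loss $\eta_2$, and an ideal measurement of a freely chosen quadrature. We use $\hat x=\hat c+\hat c^\dagger$ and $[\hat x,\hat p]=2i$, so the vacuum variance is 1.

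Both directions of the proof use the identity
\begin{equation}
e^{i\theta\hat n}=e^{i\Phi}\hat D(\beta)\,e^{i\theta\hat n_\alpha},\qquad\beta=\alpha(e^{i\theta}-1),
\label{lin}
\end{equation}
which holds for any complex $\alpha$. Here $\hat D$ is the displacement operator, $\hat n_\alpha=(\hat c-\alpha)^\dagger(\hat c-\alpha)$, and $\Phi$ is a real number that depends on $\alpha$ and $\theta$.

\subsection{Below the threshold}

Let $\eta_1<\eta_{\rm c}$. We show that a protocol that starts without entanglement between the nodes and uses at most $m$ pulses satisfies
\begin{equation}
P\left(F-\tfrac12\right)\le m\theta\sqrt{2n_0^2+n_0},\quad
n_0=\frac{\eta_1\eta_{\rm c}}{\eta_{\rm c}-\eta_1}.
\label{nogo}
\end{equation}
This applies to encoded pairs as well, since decoding is local.

Split the first loss into a transmittance $t=\eta_1/\eta_{\rm c}$ followed by a transmittance $\eta_{\rm c}$. Imagine that the light reflected at the first stage is measured by heterodyne detection. This does not affect the protocol. Multiplying the outcome by $\sqrt{n_0}=\sqrt{\eta_1/(1-t)}$ gives an estimate $\alpha$ of the field $\hat c'$ arriving at B. In terms of vacuum modes $\hat v_i$,
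\begin{align}
\hat c'&=\sqrt{\eta_{\rm c}}\left(\sqrt t\,\hat c+\sqrt{1-t}\,\hat v_1\right)+\sqrt{1-\eta_{\rm c}}\,\hat v_2,\nonumber\\
\hat\alpha&=\sqrt{n_0}\left(\sqrt{1-t}\,\hat c-\sqrt t\,\hat v_1+\hat v_3^\dagger\right).
\end{align}
The input $\hat c$ cancels in the difference, which equals $\sqrt{1+n_0}\,\hat v-\sqrt{n_0}\,\hat v_3^\dagger$ for a normalized combination $\hat v$ of $\hat v_1$ and $\hat v_2$. For every probe state, $\hat n_\alpha$ therefore has a thermal distribution of mean $n_0$ when averaged over $\alpha$.

Apply Eq.~(\ref{lin}) at B with this $\alpha$, and omit the factor $e^{i\theta b\hat n_\alpha}$. A purification of the total state changes in norm by at most
\begin{equation}
\theta\sqrt{\langle\hat n_\alpha^2\rangle}=\theta\sqrt{2n_0^2+n_0}.
\label{delta}
\end{equation}
This also bounds the trace distance. What remains of the interaction is the controlled displacement $\hat D(b\beta)$ and a phase rotation of B.

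After the outcome is rescaled, the loss $\eta_2$ adds Gaussian noise of variance
\begin{equation}
\kappa=\frac{1-\eta_2}{\eta_2}=\frac{4\eta_{\rm c}}{1-\eta_{\rm c}}
\end{equation}
to an ideal homodyne measurement. The same measurement results from independent random displacements of variance $\kappa$ along $\beta$ and perpendicular to $\beta$. The displacement along $\beta$ commutes with $\hat D(b\beta)$, so we move it in front of B.

The probe now passes through the loss $\eta_{\rm c}$ and this random displacement before it meets B. Together, they multiply both quadratures by $\sqrt{\eta_{\rm c}}$ and add noise. The added variances perpendicular to and along $\beta$ are
\begin{equation}
1-\eta_{\rm c}=(1+\eta_{\rm c})s,\qquad
1-\eta_{\rm c}+\kappa=\frac{1+\eta_{\rm c}}{s},
\end{equation}
where $s=(1-\eta_{\rm c})/(1+\eta_{\rm c})$. This Gaussian channel is entanglement breaking \cite{Holevo}. Explicitly, one measures the two quadratures jointly with added variances $(s,1/s)$. One then prepares a squeezed state with variances $(s,1/s)$, centered at $\sqrt{\eta_{\rm c}}$ times the outcome.

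Node A can perform the heterodyne measurement and this joint measurement, and node B can perform all later steps. Each pulse can thus be replaced by local operations and classical communication, with an error bounded by Eq.~(\ref{delta}). After $m$ replacements, every accepted state is separable and has fidelity at most 1/2. The quantity $P(F-1/2)$ is the expectation of an observable with spectrum in $[-1/2,1/2]$, so it changes by at most the trace distance. This proves Eq.~(\ref{nogo}).

\subsection{Above the threshold}

Let $\eta_1>\eta_{\rm c}$. We show that single-mode squeezed light gives pairs of any desired fidelity, with a mean number of pulses that stays bounded as $\theta\to0$.

Take a squeezed state with quadrature variances $(X,1/X)$ and real amplitude $\alpha=\gamma/\theta$, where $\gamma>0$ is fixed. We subtract the mean field and remove the phases $\Phi$ by one-qubit rotations. By Eq.~(\ref{lin}), the interactions with A and B converge strongly as $\theta\to0$ to $e^{i\gamma a\hat x}$ and $e^{i\gamma b\sqrt{\eta_1}\hat x'}$. Here $\hat x'=\sqrt{\eta_1}\,\hat x+\sqrt{1-\eta_1}\,\hat x_{\rm v}$, and $\hat x_{\rm v}$ belongs to the vacuum entering the first beam splitter.

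The receiver measures the $p$ quadrature. In the limit, the outcome is Gaussian with mean $2\gamma\sqrt\eta\,(a+b)$ and variance $V=\eta/X+1-\eta$. The optical states for $\ket{10}$ and $\ket{01}$ differ by $e^{i\gamma(\hat x-\sqrt{\eta_1}\hat x')}$. The operator $\hat x-\sqrt{\eta_1}\hat x'$ commutes with the measured quadrature and is statistically independent of it. Its variance is
\begin{equation}
Q=(1-\eta_1)^2X+\eta_1(1-\eta_1).
\end{equation}
We accept outcomes in a window around the central peak. As the window shrinks, the fidelity with $(\ket{01}+\ket{10})/\sqrt2$ tends to
\begin{equation}
F=\frac{1+e^{-\gamma^2Q/2}}{2\left(1+e^{-2\gamma^2\eta/V}\right)}.
\end{equation}
Thus $F>1/2$ exactly when $QV<4\eta$.

Choose $X=\eta_1/(1+\eta_1)$, which is amplitude squeezing. Then $V=1+\eta_2$ and $Q=2\eta_1(1-\eta_1)/(1+\eta_1)$, and the condition becomes
\begin{equation}
(1-\eta_1)(1+\eta_2)<2\eta_2(1+\eta_1).
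\end{equation}
This is the inequality $\eta_1>\eta_{\rm c}$. Fix a sufficiently narrow window. For all sufficiently small $\theta$, both $P$ and $F-1/2$ are then bounded below by positive constants. The recurrence method \cite{BBPSSW} converts pairs with any fixed $F>1/2$ into pairs with any desired fidelity below 1, using a finite mean number of inputs. This proves the claim.

One such pair, with local operations and classical communication, gives a deterministic controlled-NOT gate between the nodes \cite{Eisert}. Above the threshold, the gate error can therefore be brought below any fault-tolerance benchmark with bounded overhead. Below it, Eq.~(\ref{nogo}) shows that no probe state and no code can do so.

\subsection{Tolerable photon loss with seven atoms per node}

Purification of qubus pairs is a standard step in hybrid repeaters \cite{vanLoock,Ladd}. We apply it here at $\theta=0.01$, with the register size used by MTO and $\eta_1=\eta_2=\sqrt{0.30}$. A coherent probe is sufficient and can be treated exactly.

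For a real amplitude $\alpha$, the coherence between $\ket{01}$ and $\ket{10}$ is reduced, apart from a known phase, by the factor
\begin{equation}
\Lambda=\exp[-(1-\eta_1)\alpha^2(1-\cos\theta)].
\end{equation}
We choose $\Lambda=2/5$, so that $\alpha^2\simeq4.05\times10^4$. The quadrature perpendicular to $\alpha e^{i\theta}$ has unit variance and mean $0$ or $\pm\Delta$, where $\Delta=2\sqrt\eta\,\alpha\sin\theta\simeq2.205$. We accept outcomes $|y|\le0.3$, which occur with probability greater than 0.11.

The ratio $W$ of the acceptance probabilities for even and odd parity is the average of $e^{-\Delta^2/2}\cosh(\Delta y)$ over the window with Gaussian weight. This weight decreases with $|y|$, so the uniform average is an upper bound:
\begin{equation}
W\le e^{-\Delta^2/2}\,\frac{\sinh(0.3\Delta)}{0.3\Delta}<0.095.
\end{equation}
We apply the same rotation ${\rm diag}(1,i^k)$ to both atoms, with $k$ uniformly random in $\{0,1,2,3\}$. The state becomes Bell diagonal, with weights proportional to $(1+\Lambda,1-\Lambda,W,W)$.

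Write Bell weights as $(1,e_1,e_2,e_3)$, with the target state first. Local rotations permute the three error states arbitrarily. A bilateral controlled-NOT gate on two identical pairs, followed by a parity check, succeeds with probability at least 1/2. With the errors suitably ordered, it leaves the weights $(1+e_3^2,\,2e_3,\,e_1^2+e_2^2,\,2e_1e_2)$ \cite{Deutsch}. Upper bounds on the relative error weights therefore propagate under the increasing map
\begin{equation}
(e_1,e_2,e_3)\mapsto(2e_3,\;e_1^2+e_2^2,\;2e_1e_2).
\end{equation}
Rounding upward at each of five steps gives
\begin{align}
(0.429,0.068,0.068)&\mapsto(0.136,0.189,0.0584)\nonumber\\
&\mapsto(0.117,0.0543,0.0515)\nonumber\\
&\mapsto(0.103,0.0167,0.0128)\nonumber\\
&\mapsto(0.0256,0.0109,0.0035)\nonumber\\
&\mapsto(0.0070,0.0008,0.0006).
\end{align}
The final error is at most $8.4\times10^{-3}$.

Each level of the recursion stores one pair while its partner is produced. Five levels thus need six atoms per node, and the seventh atom holds the data. The result is a deterministic gate below Knill's benchmark at a loss of 5.2 dB, compared with 0.60 dB in Ref.~\cite{MTO}. The cost is repetition: the mean number of pulses per gate is bounded by $4^5/0.11<10^4$.

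\section{Conclusion}

We have determined two limits of the lossy qubus with a small phase shift, both valid for arbitrary probe light. For a single pulse, the minimum error is given by Eq.~(\ref{main}), exactly for parity-resolving protocols and up to $O(R^{-2})$ in general. The transmittance needed for a 1\% error at success probability 1/2 lies between 0.702 and 0.712. For homodyne measurement with ideal local registers, the threshold is Eq.~(\ref{thr}), which corresponds to a total loss of 9.5 dB when the losses are equal. MTO estimated a feasible total loss of 10--20\%, and this whole range lies within both limits.

Several issues remain. First, the protocols of Sec.~III establish a limit of principle. They assume ideal photon counting and an idler that is either lossless or ideally encoded. Uncorrected idler loss produces false clicks, and we have not optimized against it. Second, Sec.~III excludes feedback to the source and repeated attempts on reset atoms, and the $O(R^{-2})$ term for general protocols is not determined. Third, the threshold of Sec.~IV is specific to homodyne measurement. With photon counting, Eq.~(\ref{coh}) at small $P$ shows how accuracy can be bought with repetitions. Fourth, at fixed $\theta$, Eq.~(\ref{nogo}) requires of order $1/\theta$ pulses or more below the threshold, but does not exclude entanglement altogether. The true cost in that region, and the behavior at $\eta_1=\eta_{\rm c}$, remain open.

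\end{document}
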